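\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bcurl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pv}{\operatorname{p.v.}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Vortex Ring Boundary Elements on Arbitrary Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study piecewise constant collocation, also called the vortex ring or
constant doublet method, for the hypersingular integral equation on a plane
screen in three dimensions. We prove that every polygonal mesh has collocation
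points with which the method converges in the maximum norm. On convex screens
the order is $h^{1/2}$, which is optimal. The mesh need not be conforming,
quasi-uniform or shape-regular. On Delaunay, Voronoi and tensor product meshes
the points are found panel by panel, as minimizers of an explicit single layer
potential. On shape-regular meshes they can be kept uniformly inside the
panels. In the last two cases, grading the mesh gives first order up to a
logarithm.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and model problem}

The simplest discretization of a hypersingular boundary integral equation uses
one constant per panel and enforces the equation at one point per panel. Its
matrix is known in closed form. In aerodynamics this is the vortex ring or
constant doublet method \cite{BL,KP}. In fracture mechanics and geophysics it
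is the method of displacement discontinuities or dislocation elements
\cite{Crouch,BT}. The trial functions have infinite energy, so the theory of
Galerkin methods does not apply.

Lifanov and Poltavskii \cite{LP93,LP96} justified the method for plane
surfaces; see also the monograph \cite{LPV}. Their analysis uses the Fourier
transform on a uniform lattice. For related schemes on curves and intervals,
again with uniform parameter grids, see \cite{DLS,Costabel}. Special
non-uniform lattices are used with specially adapted collocation points
\cite{Lan}. For triangulated surfaces, Setukha and Semenova \cite{SS} construct
a different scheme with piecewise linear functions, and Barall and Tullis
\cite{BT} examine the accuracy of constant triangular elements numerically. We
know of no published convergence proof for the piecewise constant method on
general unstructured meshes, for any choice of collocation points. The obstacle
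is that the operator has order one. An interpolation error of size $h$ that
oscillates on the scale $h$ leaves a residual of size one. At the cell centers
of a uniform lattice this residual cancels by symmetry, and a general mesh has
no such symmetry.

In this paper we settle, for plane screens, the question whether the method can
be made to converge on general meshes by the choice of the points alone. It
can, on every mesh and with the optimal order. For meshes with an orthogonal
dual the rule is explicit: charge each edge with a density equal to the length
of its dual edge, add a uniform background charge, and collocate at the minimum
of the potential in each panel. The error constant does not depend on the
shapes or the relative sizes of the panels.

Our analysis shares a tool with the mortar boundary elements of Healey
and Heuer \cite{HH}; see also \cite{GHH,HS}. They factor the hypersingular
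operator through the single layer operator and integrate by parts on each
sub-domain. Discontinuities then appear as jumps paired with multipliers on the
skeleton. They analyze the scheme as a non-conforming method, by a Strang-type
estimate and by correcting an approximant until it meets the interface
conditions. We apply their integration by parts with every panel as a sub-domain. The interface form
is then all that remains of the scheme, and choosing collocation points means
choosing multipliers. Integration by parts also produces the potential in our
rule.

In contrast to \cite{HH}, stability comes from a maximum principle and not from
ellipticity. This is the usual mechanism of monotone schemes \cite{BS,HO}. Our
corrected approximant is a perturbed test function in the sense of Evans
\cite{Evans}. We also use the classical relation between power diagrams and
convex piecewise affine functions \cite{Aur}. For the ordinary Laplacian,
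convergence on orthogonal mesh pairs without shape conditions was proved by
other means in \cite{GJN}.

The paper is organized as follows. We finish this section with the model
problem. Section~\ref{sec_main} describes the scheme and states the main
results, Theorems~\ref{thm_all}--\ref{thm_reg}. They are proved in
Section~\ref{sec_tech}. Section~\ref{sec_ex} gives examples and comments on the
scope of the results.

\bigskip
Let $\G\subset\R^2$ be a bounded Lipschitz polygon, regarded as a screen in
$\R^3$. Functions on $\G$ are extended by zero. We write
$d(x):=\dist(x,\R^2\setminus\G)$, denote open discs by $B(x,r)$, and let
$\|\cdot\|_\infty$ be the norm of $L^\infty$. The space $\tilde H^{1/2}(\G)$
consists of the functions in $H^{1/2}(\R^2)$ with support in $\bar\G$. For
$0<\alpha<1$ and $v\in C^2(\G)$ we put
\[
  \|v\|_{(\alpha)}:=\max_{j=0,1,2}\ \sup_{x\in\G}\
  d(x)^{j-\alpha}\,|\nabla^jv(x)|.
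\]
On the plane, the hypersingular and single layer operators of the Laplacian are
\begin{equation}\label{WV}
  Wv(x)=\frac1{4\pi}\pv\int_{\R^2}\frac{v(x)-v(y)}{|x-y|^3}\,dy,
  \qquad
  Vv(x)=\frac1{4\pi}\int_{\R^2}\frac{v(y)}{|x-y|}\,dy .
\end{equation}
The value $Wv(x)$ exists whenever $v$ is bounded and of class $C^2$ near $x$.
Both operators act on vector fields componentwise, and $V$ is also applied to
measures.

The model problem reads: {\em Given $f\in C(\bar\G)$, find
$u\in\tilde H^{1/2}(\G)$ such that}
\begin{equation}\label{model}
  Wu=f\quad\text{in }\G.
\end{equation}
It has a unique solution \cite{Stephan}. If $\|u\|_{(\alpha)}<\infty$, then
\eqref{model} holds at every point of $\G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Collocation method and main results}\label{sec_main}

We first introduce the meshes, then write the scheme as an equation on the
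skeleton, and finally state the results.

\subsection{Meshes and discrete space}

A {\em mesh} $\CT$ is a finite family of disjoint panels $T\subset\G$ whose
closures cover $\bar\G$. A {\em panel} is a connected open polygon that equals
the interior of its closure. Its diameter is $h_T$. Panels need not be convex,
and hanging nodes are allowed. The discrete space is
\[
  X_h:=\{v\in L^\infty(\G);\ v|_T\text{ is constant for all }T\in\CT\}.
\]
We split the skeleton $\bigcup_T\partial T$ into finitely many vertices and
disjoint open segments $e$, called edges. Each edge has a single panel $T$ on
one side, and a single panel $T'$ or the exterior on the other. The unit normal
$n_e=(n_1,n_2)$ points out of $T$, the tangent is $\tau_e=(-n_2,n_1)$, and
$\delta_e$ is the length measure on $e$. The jump is $[v]=v|_T-v|_{T'}$ on
interior edges and $[v]=v|_T$ on boundary edges.

For $0<h\le1/2$ and a grading exponent $\beta\ge1$ we define the size function
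\[
  \hh(y):=h\,\bigl(d(y)^2+h^{2\beta}\bigr)^{\nu/2},\qquad \nu:=1-1/\beta .
\]
It is $1$-Lipschitz and takes its minimum $h^\beta$ on $\R^2\setminus\G$. For
$\beta=1$ it is the constant $h$. Our first theorem needs no assumption on the
mesh. The other two use one of the following.

\medskip\noindent{\bf (A1)} {\em Orthogonal dual.}
For each panel there are $c_T\in\R^2$ and $\rho_T\in\R$ with
$|y-c_T|\le\hh(y)$ and $|\rho_T|\le\hh(y)^2$ for $y\in T$. On each interior
edge $e$,
\[
  |y-c_T|^2-\rho_T=|y-c_{T'}|^2-\rho_{T'}\quad(y\in e),
  \qquad j_e:=(c_{T'}-c_T)\cdot n_e>0 .
\]

\noindent{\bf (A2)} {\em Shape regularity.}
Each panel $T$ is convex, contains a disc $B(m_T,\kappa h_T)$ with a fixed
$\kappa>0$, and satisfies $h_T\le\hh(y)$ for $y\in T$.

\medskip
Assumption (A1) covers Delaunay, Voronoi and tensor product meshes with
arbitrarily thin panels, see Section~\ref{sec_ex}. Assumption (A2) imposes no
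relation between neighbors. In particular, it covers independently meshed
sub-domains.

\medskip\noindent{\bf Notations.}
Constants $C$, and those hidden in $\lesssim$, $\gtrsim$, $\simeq$ and
$O(\cdot)$, may depend on $\G$, $\alpha$ and $\beta$. They may depend on
$\kappa$ where (A2) is assumed, and on the number $A$ where conditions
(C1)--(C3) below are assumed. They do not depend on $h$ or on any other feature
of the mesh.

\subsection{Setting of the method and main results}

Choose a point $x_T\in T$ in every panel. The collocation method is:
{\em Find $u_h\in X_h$ such that}
\begin{equation}\label{coll}
  Wu_h(x_T)=f(x_T)\qquad\forall T\in\CT .
\end{equation}
For $x$ off the skeleton, define a multiplier and the interface form by
\[
  \lambda_x(y):=\frac{n_e\cdot(y-x)}{4\pi|x-y|^3}\quad(y\in e),
  \qquad
  b(v,\lambda):=\sum_e\int_e[v]\,\lambda .
\]
By Lemma~\ref{la_IP} below, \eqref{coll} is the same as
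$b(u_h,\lambda_{x_T})=f(x_T)$ for all $T$. This is the Biot--Savart form in
which the method is usually implemented. By Lemma~\ref{la_max}, the system has
a unique solution for every choice of points.

In the following theorems $u$ solves \eqref{model}, $0<\alpha<1$, and
$\|u\|_{(\alpha)}<\infty$. The collocation points never depend on $f$.

\begin{theorem}\label{thm_all}
Let $\CT$ be any mesh with $h_T\le h$ for all $T$. There are points $x_T\in T$
such that
\[
  \|u-u_h\|_\infty\le C\,h^\alpha\,\|u\|_{(\alpha)},
\]
where $C$ depends only on $\G$ and $\alpha$.
\end{theorem}

The proof places most of the points very close to edges, which in effect merges
panels. The next two theorems avoid this device and include graded meshes. For
$1\le\beta\le1/\alpha$ put
\[
  E(h):=h^{\alpha\beta}\quad\text{if }\alpha\beta<1,
  \qquad
  E(h):=h\,|\log h|\quad\text{if }\alpha\beta=1 .
\]

\begin{theorem}\label{thm_dual}
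Assume {\rm(A1)} with $1\le\beta\le1/\alpha$. On boundary edges let $j_e$ be
the length $|e|$, and define
\begin{equation}\label{Phi}
  \Phi:=V\Bigl(\sum_e j_e\,\delta_e-2\cdot 1_\G\Bigr).
\end{equation}
In each panel $T$ the function $\Phi$ is smooth and attains its infimum. If
every $x_T$ is a minimizer, or any other critical point, of $\Phi$ in $T$, then
\[
  \|u-u_h\|_\infty\le C\,E(h)\,\|u\|_{(\alpha)},
\]
where $C$ depends only on $\G$, $\alpha$ and $\beta$.
\end{theorem}

\begin{theorem}\label{thm_reg}
Assume {\rm(A2)} with $1\le\beta\le1/\alpha$. There are points $x_T\in T$ with
$\dist(x_T,\partial T)\ge\theta\kappa h_T$ such that
\[
  \|u-u_h\|_\infty\le C\,E(h)\,\|u\|_{(\alpha)}.
\]
Here $\theta>0$ depends only on $\kappa$ and $\beta$, and $C$ only on $\G$,
$\alpha$, $\beta$ and $\kappa$.
\end{theorem}

The three proofs are given at the end of Section~\ref{sec_tech}.

\begin{remark}\label{rem_conv}
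By Lemma~\ref{la_reg}, the regularity assumption holds for all
$f\in C^2(\bar\G)$ with some $\alpha=\alpha(\G)>0$, and with $\alpha=1/2$ if
$\G$ is convex. Lemmas~\ref{la_max} and~\ref{la_reg} also give
$\|u\|_\infty+\|u_h\|_\infty\lesssim\|f\|_\infty$. By density, each theorem
therefore yields uniform convergence as $h\to0$ for every $f\in C(\bar\G)$.
\end{remark}

\begin{remark}
Let $\G$ be convex and $f=1$. The solution on a disc $B(y_0,R)\subset\G$ is a
positive multiple of $(R^2-|y-y_0|^2)^{1/2}$. By comparison, $u\gtrsim d^{1/2}$
near any compact part of an open side. If a panel touches such a part and
reaches a distance $\simeq h$ from the boundary, then $u$ oscillates on it by
at least a multiple of $h^{1/2}$. Hence no piecewise constant method can
improve the order in Theorem~\ref{thm_all}. For $\beta=2$, a shape-regular mesh
with $h_T\simeq\hh$ has $N\simeq h^{-2}|\log h|$ panels, and the error is
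$O(N^{-1/2}\log^{3/2}N)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical details and proofs of the main results}\label{sec_tech}

Lemmas~\ref{la_max} and~\ref{la_reg} provide stability and regularity, and
Lemma~\ref{la_IP} is the integration-by-parts formula. We then formulate three
conditions on a mesh and its collocation points. Under these conditions
Lemma~\ref{la_corr} constructs a corrected approximant, which leads to a
Strang-type estimate (Theorem~\ref{thm_Strang}). The main results follow by
verifying the conditions.

Since $\G$ is bounded and Lipschitz, $|B(z,r)\setminus\G|\gtrsim r^2$ for all
$z\notin\G$ and $r>0$. Consequently, for fixed $p>2$,
\begin{equation}\label{ext}
  \int_{\R^2\setminus\G}\bigl(|x-z|^2+\epsilon^2\bigr)^{-p/2}\,dz
  \simeq\bigl(d(x)+\epsilon\bigr)^{2-p}
\end{equation}
uniformly for $x\in\R^2$ and $\epsilon\ge0$ with $d(x)+\epsilon>0$.

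\begin{lemma}\label{la_max}
Let $v\in X_h$ and $\ell\ge0$. If $d(x_T)\,Wv(x_T)\le\ell$ for all $T$, then
$v\le C\ell$, where $C$ depends only on $\G$. In particular, \eqref{coll} is
uniquely solvable.
\end{lemma}

\begin{proof}
Suppose that $v$ has a positive maximum, attained on $T$. The integrand in
\eqref{WV} is non-negative at $x=x_T$. Keeping only $y\notin\G$ and using
\eqref{ext} gives $Wv(x_T)\gtrsim v|_T/d(x_T)$. This proves the bound. Applied
to $\pm v$ with $\ell=0$, it shows that the square system \eqref{coll} is
injective.
\end{proof}

The next lemma is standard. We include the argument for completeness.

\begin{lemma}\label{la_reg}
There is $\alpha\in(0,1/2]$, equal to $1/2$ if $\G$ is convex, such that the
solution of \eqref{model} satisfies $|u|\lesssim\|f\|_\infty\,d^\alpha$. If
$f\in C^2(\bar\G)$, then $\|u\|_{(\alpha)}\lesssim\|f\|_{C^2(\bar\G)}$.
\end{lemma}

\begin{proof}
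We have $2W=(-\Delta)^{1/2}$. On a bounded Lipschitz domain with the exterior
ball condition, \cite[Proposition~1.1]{RS} states that
$\|u\|_{C^{1/2}(\R^2)}\lesssim\|f\|_\infty$. This gives the first bound for
convex $\G$.

In general, let $\varrho(x):=(\int_{\R^2\setminus\G}|x-z|^{-3}dz)^{-1}$ in
$\G$. By \eqref{ext}, $\varrho\simeq d$ and $|\nabla^j\varrho|\lesssim d^{1-j}$.
For $0<\alpha<1/2$ the squared $H^{1/2}(\R^2)$-seminorm of $\varrho^\alpha$ is
bounded by a multiple of $\int_\G d^{2\alpha-1}$, so
$\varrho^\alpha\in\tilde H^{1/2}(\G)$. Fix $x\in\G$ and put
$\chi(y):=(\varrho(y)/\varrho(x))^\alpha-1$. With $C$ independent of $\alpha$,
we have $|\nabla^2\chi|\le C\alpha\,d(x)^{-2}$ in $B(x,d(x)/2)$, and
$\chi(y)\le C\alpha\,(|y-x|/d(x))^{1/2}$ elsewhere. Hence
\[
  4\pi\,\varrho(x)^{-\alpha}\,W\varrho^\alpha(x)
  =\frac1{\varrho(x)}-\pv\int_\G\frac{\chi(y)}{|x-y|^3}\,dy
  \ge\frac{1-C\alpha}{\varrho(x)} .
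\]
For small $\alpha$ this gives $W\varrho^\alpha\gtrsim1$ in $\G$. The weak
maximum principle then yields $|u|\lesssim\|f\|_\infty\varrho^\alpha$.

Finally, let $U$ be the Poisson extension of $u$ to the upper half-space. Since
$|u(y)|\lesssim\|f\|_\infty(d(x)+|y-x|)^\alpha$, we have
$|U|\lesssim\|f\|_\infty d(x)^\alpha$ on the half-ball of radius $d(x)$ about
$x$. On its flat part, $-\partial_3U=2f$. The local Schauder estimate for the
Neumann problem \cite[Section~6.7]{GT}, scaled to this half-ball, gives the
bounds for $\nabla u(x)$ and $\nabla^2u(x)$.
\end{proof}

We now adapt the integration-by-parts formula of \cite{GHH,HH} to point
evaluations. We write $\bcurl\varphi=(\partial_2\varphi,-\partial_1\varphi)$
and $\curl s=\partial_1s_2-\partial_2s_1$. A subscript $\CT$ means that a
derivative is taken panel by panel and extended by zero.

\begin{lemma}\label{la_IP}
Let the function $v$ and the vector field $s$ be affine on each panel. At
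points $x$ inside the panels,
\begin{align}
  Wv(x)&=\curl V\bcurl_\CT v\,(x)+b(v,\lambda_x),\label{IP1}\\
  Ws&=\nabla V\Bigl(\sum_e[s]\cdot n_e\,\delta_e-\dv_\CT s\Bigr)
     -\bcurl V\Bigl(\sum_e[s]\cdot\tau_e\,\delta_e-\curl_\CT s\Bigr).
     \label{IP2}
\end{align}
\end{lemma}

\begin{proof}
The Fourier symbols of $W$ and $V$ are $|\xi|/2$ and $1/(2|\xi|)$. In the sense
of distributions we therefore have Maue's identity
$Wv=\curl V\bcurl v=-\dv V\nabla v$ \cite{Maue,Nedelec}, and likewise
$Ws=-\nabla V\dv s+\bcurl V\curl s$. Integration by parts on each panel gives
\[
  \nabla v=\nabla_\CT v-\sum_e[v]\,n_e\,\delta_e ,
\]
and the same holds for the components of $s$. Insert these expressions. All
resulting terms are smooth inside the panels.
\end{proof}

We next describe which multipliers are admissible. Given $c_T\in\R^2$ and
$\rho_T\in\R$, let $c=c_T$ and $\rho=\rho_T$ on $T$. Outside $\G$ let $c(y)=y$
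and $\rho(y)=0$. Define
\begin{equation}\label{sq}
  s(y):=y-c(y),\qquad q:=\tfrac12\bigl(|s|^2-\rho\bigr).
\end{equation}
Thus $s$ is the error of a piecewise constant approximation of the coordinate
functions. We call $(c,\rho)$ a {\em corrector with constant $A\ge1$} for the
points $x_T$ if the following conditions hold.

\medskip\noindent{\bf (C1)}
$|s|\le A\,\hh$ and $|\rho|\le A\,\hh^2$ on every panel.

\medskip\noindent{\bf (C2)}
$|Ws(x_T)|\le A\,\hh(x_T)/d(x_T)$ for every $T$.

\medskip\noindent{\bf (C3)}
For every $T$, with $x=x_T$, there is $r\in(0,\hh(x)]$ such that the function
\[
  g(t):=\bigl(q(x+t)-q(x)-1_{\{|t|<r\}}\,s(x)\cdot t\bigr)_+
\]
satisfies
\[
  \int_{|t|<\hh(x)}\frac{g(t)}{|t|^3}\,dt
  \le A\Bigl(\hh(x)+\frac{\hh(x)^2}{d(x)}\Bigr).
\]

Condition (C2) says that the scheme almost reproduces linear functions.
Condition (C3) controls the quadratic terms, which can be large when $x_T$ is
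close to an edge. We will verify it through the inequality
\begin{equation}\label{semi}
  q(x+t)-q(x)\le s(x)\cdot t+\tfrac12|t|^2\qquad(|t|<r),
\end{equation}
which is an identity if $B(x,r)\subset T$. It implies
\begin{equation}\label{gint}
  \int_{|t|<\hh(x)}\frac{g(t)}{|t|^3}\,dt
  \le\pi r+\frac{2\pi}r\sup_{|t|<\hh(x)}\bigl(q(x+t)-q(x)\bigr)_+ .
\end{equation}
Under (C1) the supremum is $O(\hh(x)^2)$. Therefore (C1) and \eqref{semi} with
$r=\min\{\hh(x),d(x)\}$ imply (C3), with a larger $A$.

To construct the approximant, assume $\|u\|_{(\alpha)}\le1$. With a number
$L\ge1$ to be fixed, put $\epsilon:=Lh^\beta$ and $d_\epsilon:=d+\epsilon$.
Mollifying the indicator function of $\{d>2\epsilon\}$ gives a cut-off function
$\eta$ with $\eta=0$ where $d\le\epsilon$, $\eta=1$ where $d\ge3\epsilon$, and
$|\nabla^j\eta|\lesssim\epsilon^{-j}$. Set
\[
  \tilde u:=\eta u,\qquad
  \omega(x):=\int_{\R^2\setminus\G}
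  \bigl(|x-z|^2+\epsilon^2\bigr)^{\alpha/2-2}\,dz .
\]
By the product rule and \eqref{ext} we have, on $\R^2$ and for $j\le2$,
\begin{equation}\label{weights}
  |\nabla^j\tilde u|\lesssim d_\epsilon^{\alpha-j},\qquad
  \omega\simeq d_\epsilon^{\alpha-2},\qquad
  |\nabla^j\omega|\lesssim d_\epsilon^{\alpha-2-j},
\end{equation}
with constants independent of $L$. With a second number $\Lambda\ge1$ we define
\begin{equation}\label{vh}
  v_h:=\tilde u\circ c-\Lambda\,(\omega\circ c)\,\rho .
\end{equation}
This function is constant on panels and vanishes outside $\G$, so $v_h\in X_h$.
Its residual need not be small. The purpose of the second term in \eqref{vh} is
to give the large part of the residual a sign.

\begin{lemma}\label{la_corr}
Let $1\le\beta\le1/\alpha$ and $\|u\|_{(\alpha)}\le1$, and assume
{\rm(C1)--(C3)}. There are $L$ and $\Lambda$, depending only on $\G$, $\alpha$,
$\beta$ and $A$, such that $P:=v_h-\tilde u$ satisfies
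\[
  \|P\|_\infty\lesssim h^{\alpha\beta},\qquad
  d(x_T)\,WP(x_T)\ge-C\,E(h)\quad\forall T\in\CT .
\]
\end{lemma}

\begin{proof}
Write $P=P_1-\Lambda P_2$ with $P_1:=\tilde u\circ c-\tilde u$ and
$P_2:=(\omega\circ c)\rho$. Fix $x=x_T$ and abbreviate
\[
  D:=d_\epsilon(x),\qquad k:=hD^\nu,\qquad M:=D^{\alpha-2},\qquad
  \mu(t):=|t|\min\{|t|,k\}.
\]
Then $\hh(x)\le k$ and $k/D=hD^{-1/\beta}\le L^{-1/\beta}$. For $y=x+t$ off the
skeleton put $s_0:=s(x)$ and $\sigma:=s(y)-s_0$, so that $c(y)-c(x)=t-\sigma$.

In Steps 1 and 2 we assume $|t|\le D/2$, and constants are independent of $L$.
By (C1), $|s_0|$ and $|s(y)|$ are at most $\frac32Ak$. We require
$L^{1/\beta}\ge6A$. All Taylor expansions below then take place within distance
$3D/4$ of $x$, where $d_\epsilon\simeq D$. Considering $|t|\le k$ and $|t|>k$
separately, we also find
\begin{equation}\label{young}
  |\sigma|\,|t|\lesssim|\sigma|^2+\mu(t),\qquad
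  (k/D)\,|t|^2\le\mu(t).
\end{equation}

{\em Step 1: expansion of $P_1$.}
Let $\varphi(z):=\tilde u(z-s_0)-\tilde u(z)$. Then
\[
  P_1(y)-P_1(x)=\bigl(\tilde u(y-s_0-\sigma)-\tilde u(y-s_0)\bigr)
  +\bigl(\varphi(y)-\varphi(x)\bigr).
\]
The first bracket equals
$-\nabla\tilde u(c(x))\cdot\sigma+O\bigl(M|\sigma|(|t|+|\sigma|)\bigr)$. On
$B(x,D/2)$ we have $|\nabla\varphi|\lesssim kM$ and
$|\nabla^2\varphi|\lesssim M$. So the second bracket equals
$\nabla\varphi(x)\cdot t+O(M\mu(t))$. By \eqref{young},
\begin{equation}\label{P1}
  P_1(y)-P_1(x)\le-\nabla\tilde u(c(x))\cdot\sigma+\nabla\varphi(x)\cdot t
  +C_1M\bigl(|\sigma|^2+\mu(t)\bigr).
\end{equation}

{\em Step 2: expansion of $P_2$.}
Take $r$ and $g$ from (C3) and put $\zeta:=\sigma-1_{\{|t|<r\}}t$. Since
$r\le k$, we have $|\zeta|\le|\sigma|+\min\{|t|,k\}$. From $\rho=|s|^2-2q$ we
obtain
\[
  \rho(y)-\rho(x)=|\sigma|^2+2s_0\cdot\sigma-2\bigl(q(y)-q(x)\bigr)
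  \ge|\sigma|^2+2s_0\cdot\zeta-2g(t).
\]
With $\omega_0:=\omega(c(x))$ and $\omega_1:=\omega(c(y))$ it follows that
\begin{align}
  P_2(y)-P_2(x)
  &=\omega_1\bigl(\rho(y)-\rho(x)\bigr)+\rho(x)(\omega_1-\omega_0)\notag\\
  &\ge\omega_1\bigl(|\sigma|^2-2g(t)\bigr)+2\omega_0\,s_0\cdot\zeta
   +\rho(x)\nabla\omega(c(x))\cdot(t-\sigma)-\mathcal R .\label{P2}
\end{align}
By \eqref{weights} and \eqref{young}, the remainder satisfies
\[
  |\mathcal R|\lesssim\frac MD\,|t-\sigma|\,k\,|\zeta|
  +k^2\frac M{D^2}\,|t-\sigma|^2
  \lesssim\frac kD\,M\bigl(|\sigma|^2+\mu(t)\bigr).
\]

{\em Step 3: choice of the parameters.}
We have $2c_0M\le\omega_1\lesssim M$ for some $c_0>0$. Fix $L$ so large that
$|\mathcal R|\le c_0M(|\sigma|^2+\mu(t))$, and let
$\Lambda:=\max\{1,C_1/c_0\}$. In the combination of \eqref{P1} and \eqref{P2},
the coefficient of $|\sigma|^2$ is then non-positive. Thus
\begin{equation}\label{onesided}
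  P(x+t)-P(x)\le a\cdot\sigma+\phi(t)+CM\bigl(\mu(t)+g(t)\bigr)
  \qquad(|t|\le D/2).
\end{equation}
Here $\phi$ is an odd function of $t$, and the vector $a$ is independent of $t$
with $|a|\lesssim D^{\alpha-1}$. Now that $L$ is fixed, $k\simeq\hh(x)$.

On every panel, (C1) and \eqref{weights} also give
\[
  |P|\lesssim\hh\,d_\epsilon^{\alpha-1}+\hh^2d_\epsilon^{\alpha-2}
  \lesssim h\,d_\epsilon^{\alpha-1/\beta}\le h^{\alpha\beta}.
\]
This is the first assertion.

{\em Step 4: integration.}
For $|t|>D/2$ we have $|\sigma|\lesssim k\,(|t|/D)^\nu$ with $\nu<1$. Hence, by
(C2),
\[
  \Bigl|\pv\int_{|t|<D/2}\frac{\sigma}{|t|^3}\,dt\Bigr|
  \le4\pi|Ws(x)|+C\frac kD\lesssim\frac k{d(x)} .
\]
By (C3), and since $g\lesssim k^2$ for $\hh(x)\le|t|\le D/2$,
\[
  \int_{|t|<D/2}\frac{\mu(t)+g(t)}{|t|^3}\,dt
  \lesssim k\log\Bigl(2+\frac Dk\Bigr)+\frac{k^2}{d(x)} .
\]
The odd term in \eqref{onesided} has principal value zero. The region $|t|>D/2$
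contributes $O(\|P\|_\infty/D)$ to $WP(x)$. Since $d(x)\le D$ and $k\le D$, we
conclude that
\[
  -d(x)\,WP(x)\le C\bigl(kD^{\alpha-1}\log(2+D/k)+h^{\alpha\beta}\bigr).
\]
The number $z:=D/k$ satisfies $1\le z\lesssim1/h$, and
$kD^{\alpha-1}=h^{\alpha\beta}z^{\alpha\beta-1}$. So the right-hand side is
$O(E(h))$.
\end{proof}

Stability and this one-sided consistency give the Strang-type estimate.

\begin{theorem}\label{thm_Strang}
Let $\CT$ be any mesh and $1\le\beta\le1/\alpha$. If the points $x_T$ have a
corrector with constant $A$, then
\[
  \|u-u_h\|_\infty\le C\,E(h)\,\|u\|_{(\alpha)},
\]
where $C$ depends only on $\G$, $\alpha$, $\beta$ and $A$.
\end{theorem}

\begin{proof}
Let $\|u\|_{(\alpha)}\le1$. The function $u-\tilde u$ vanishes where
$d\ge3\epsilon$. It is bounded by $C\epsilon^\alpha$, and its second
derivatives in $\G$ are bounded by $C\epsilon^\alpha d^{-2}$. Splitting the
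integral \eqref{WV} at $|y-x|=d(x)/2$ gives
$d\,|W(u-\tilde u)|\lesssim\epsilon^\alpha\lesssim h^{\alpha\beta}$ in $\G$. By
\eqref{coll} and Lemma~\ref{la_corr},
\[
  d(x_T)\,W(u_h-v_h)(x_T)
  =d(x_T)\bigl(W(u-\tilde u)-WP\bigr)(x_T)\le C\,E(h).
\]
Lemma~\ref{la_max} yields $u_h-v_h\le CE(h)$. Since
$\|v_h-u\|_\infty\lesssim h^{\alpha\beta}$, we obtain $u_h-u\le CE(h)$. The
same argument applied to $-u$ gives the lower bound.
\end{proof}

It remains to find points that have a corrector. We begin with the explicit
rule.

\begin{proof}[\bf Proof of Theorem~\ref{thm_dual}]
The function $V1_\G$ is continuous on $\R^2$ and smooth in $\G$. Each
$V\delta_e$ is positive, lower semicontinuous, smooth off $\bar e$, and equal
to $+\infty$ on $\bar e$. As all $j_e$ are positive, $\Phi$ is smooth in $T$
and tends to $+\infty$ at $\partial T$. So it has a minimizer in $T$.

We show that the data $(c_T,\rho_T)$ of (A1) form a corrector. Condition (C1)
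is part of (A1). The equality in (A1) says that $q$ is continuous in $\G$.
Differentiating it along an interior edge gives $(c_{T'}-c_T)\cdot\tau_e=0$.
Hence
\[
  [s]=c_{T'}-c_T=j_e\,n_e\quad\text{on interior edges}.
\]
Moreover $\dv_\CT s=2\cdot1_\G$ and $\curl_\CT s=0$. Formula \eqref{IP2}
becomes
\begin{equation}\label{grad}
  Ws=\nabla\Phi+\sum_{e\subset\partial\G}
  \Bigl(\nabla V\bigl(([s]\cdot n_e-j_e)\,\delta_e\bigr)
  -\bcurl V\bigl([s]\cdot\tau_e\,\delta_e\bigr)\Bigr).
\end{equation}
On boundary edges, $|[s]|\le h^\beta$ and $j_e\le2h^\beta$. At $x\in\G$ the sum
in \eqref{grad} is therefore bounded by a multiple of
\[
  h^\beta\int_{\partial\G}|x-y|^{-2}\,dy\lesssim\frac{h^\beta}{d(x)}
  \le\frac{\hh(x)}{d(x)} .
\]
Since $\nabla\Phi(x_T)=0$, this proves (C2).

The function $\frac12|y|^2-q(y)$ is continuous in $\G$, and affine with
gradient $c_T$ on $T$. When an edge is crossed, its derivative in the direction
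of crossing increases, because $j_e>0$. So it is convex on every segment in
$\G$ that avoids the vertices and is transversal to the edges. By continuity it
is convex on every disc in $\G$. It thus lies above its tangent plane at $x_T$
throughout $B(x_T,d(x_T))$. This is \eqref{semi} for all $r\le d(x_T)$, and
(C3) follows. Now apply Theorem~\ref{thm_Strang}.
\end{proof}

Without an orthogonal dual, we determine the corrector and the points together.

\begin{proof}[\bf Proof of Theorem~\ref{thm_reg}]
{\em Step 1: a bound to be imposed on $s$.}
Let $\theta\in(0,1/4]$, to be fixed below, and put
\[
  D_0:=\bigl(d^2+(h/\theta^2)^{2\beta}\bigr)^{1/2},\qquad
  \psi:=\theta^{-1}h\,D_0^\nu .
\]
Then $\theta^{-1}\hh\le\psi\le\theta^{1-2\beta}\hh$ and $\psi\le\theta D_0$. In
particular $\psi$ is $\theta$-Lipschitz, and $h_T\le\theta\psi$ on $\bar T$.
Measuring distances to a point of $\R^2\setminus\G$ nearest to $x$ gives
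$d(x+t)^2+d(x-t)^2\le2d(x)^2+2|t|^2$. By concavity of the power $\nu/2$,
\[
  \psi(x+t)+\psi(x-t)\le2\psi(x)\bigl(1+|t|^2/D_0(x)^2\bigr)^{\nu/2}.
\]
Hence, for all $x$ and all $r>0$,
\begin{equation}\label{psi}
  \int_{|t|>r}\frac{\psi(x+t)-\psi(x)}{|t|^3}\,dt
  \le C_\nu\frac{\psi(x)}{D_0(x)}\le C_\nu,
  \qquad
  C_\nu:=\int_{\R^2}\frac{(1+|t|^2)^{\nu/2}-1}{|t|^3}\,dt<\infty .
\end{equation}

{\em Step 2: a fixed point.}
The set
\[
  Z_T:=\{w\in\R^2;\ |y-m_T+w|\le\psi(y)\ \ \forall y\in\bar T\}
\]
is compact and convex, and has $0$ in its interior. Let
$T^\theta:=m_T+(1-\theta)(\bar T-m_T)$. By convexity,
$B(x,\theta\kappa h_T)\subset T$ for $x\in T^\theta$.

Given $w=(w_T)\in\prod_TZ_T$, put $c_T:=m_T-w_T$ and define $s$ by \eqref{sq}.
Then $|s|\le\psi$. Let $x_T$ be the point of $T^\theta$ nearest to $m_T+w_T$,
and set $F_T(w):=Ws(x_T)$. These are continuous functions of $w$. By Brouwer's
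theorem there is a $w$ such that, for every $T$, the point of $Z_T$ nearest to
$w_T-F_T(w)$ is $w_T$. Equivalently,
\begin{equation}\label{VI}
  F_T(w)\cdot(w'-w_T)\ge0\qquad\forall w'\in Z_T,\ \forall T\in\CT .
\end{equation}

{\em Step 3: no constraint is active.}
Suppose that $w_T\in\partial Z_T$. Then $|z-m_T+w_T|=\psi(z)$ for some
$z\in\bar T$, and so $|w_T|\ge h_T/(2\theta)$. Put
\[
  p:=w_T/|w_T|,\qquad x:=x_T,\qquad G:=\psi-p\cdot s\ge0 .
\]
Values on $\partial T$ are understood as limits from $T$. The vector $s(z)$ has
length $\psi(z)$ and a positive component along $p$. Its component orthogonal
to $p$ is at most $h_T$. Therefore $G(z)\le h_T^2/\psi(z)\le\theta h_T$.

Let $z':=m_T+(1-\theta)(z-m_T)\in T^\theta$. The nearest point property gives
$(m_T+w_T-x)\cdot(z'-x)\le0$. Hence
$p\cdot(z'-x)\le h_T^2/|w_T|\le2\theta h_T$, and $p\cdot(z-x)\le3\theta h_T$.
It follows that
\begin{equation}\label{Gup}
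  G(x)=G(z)+\psi(x)-\psi(z)+p\cdot(z-x)\le5\theta h_T .
\end{equation}

Inside $T$, the function $G$ decreases in the direction $p$ at a rate of at
least $1-\theta$. As $G\ge0$, this forces $G\ge\frac12\dist(\cdot,\partial T)$
in $T$. Consider the points $y=x+\tau(y'-x)$ with $0<\tau\le1$ and
$y'\in B(m_T,\kappa h_T/2)$. By convexity they satisfy
\[
  \dist(y,\partial T)\ge\tau\kappa h_T/2\ge\kappa|y-x|/2 .
\]
They cover a circular sector with vertex $x$, radius $\kappa h_T/2$ and opening
angle $\kappa$. With $r:=\theta\kappa h_T$ we obtain
\begin{equation}\label{Glow}
  \int_{|t|>r}\frac{G(x+t)}{|t|^3}\,dt\ge\frac{\kappa^2}4\log\frac1{2\theta}.
\end{equation}
Since $s$ is affine in $B(x,r)$, this disc does not contribute to $Ws(x)$. By
\eqref{psi}, \eqref{Gup} and \eqref{Glow},
\begin{align*}
  4\pi\,p\cdot F_T(w)
  &=\int_{|t|>r}\frac{\psi(x)-\psi(x+t)-G(x)+G(x+t)}{|t|^3}\,dt\\
  &\ge-C_\nu-\frac{10\pi}\kappa+\frac{\kappa^2}4\log\frac1{2\theta}.
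\end{align*}
Fix $\theta=\theta(\kappa,\beta)$ so that the last expression is positive. This
contradicts \eqref{VI} with $w'=0$. So every $w_T$ is an interior point of
$Z_T$, and \eqref{VI} gives $Ws(x_T)=0$ for all $T$. In particular (C2) holds.

{\em Step 4: the remaining conditions.}
Put $\rho_T:=\sup_T|s|^2$. Condition (C1) follows from
$|s|\le\psi\lesssim\hh$ and $h_T\le\hh$. Furthermore $q\le0$ on $\R^2$, and
$-q(x_T)\lesssim\hh(x_T)h_T$. Inequality \eqref{semi} holds with
$r=\theta\kappa h_T$, and the right-hand side of \eqref{gint} is then
$O(\hh(x_T))$. This proves (C3), and Theorem~\ref{thm_Strang} applies.
\end{proof}

For an arbitrary mesh we use the multipliers in a second way. As $x$ approaches
an edge, $\lambda_x$ concentrates there, and the collocation equation turns
into the mortar condition $\int_e[u_h]=0$. This lets us join panels into larger
sub-domains of a convenient shape.

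\begin{proof}[\bf Proof of Theorem~\ref{thm_all}]
Here $\beta=1$ and $\hh=h$. Let $n\ge8$ be an absolute constant, to be fixed in
Step 2. Divide the plane into a lattice of open squares $Q$ of side $H:=nh$.
The {\em core} of $Q$ is the set of its points at distance greater than $h$
from $\partial Q$. Let $Q^*$ be the closed concentric square of side $H/2$.

{\em Step 1: clusters.}
We group the panels into clusters that are connected through edges. There are
two kinds of initial clusters. For each square $Q\subset\G$, the panels meeting
its core form a cluster, whose center is that of $Q$. Each panel with an edge
on $\partial\G$ forms a cluster, whose center is any point of the panel. These
clusters are disjoint and connected through edges.

Let a panel meet a square $Q$. Join a point of their intersection by a generic
segment to the core of $Q$ if $Q\subset\G$, and to a point of
$Q\setminus\bar\G$ otherwise. This shows that the panel is linked to an initial
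cluster by a chain of edge neighbors that all meet $Q$.

Color the squares with four colors according to the parities of their lattice
indices. No panel meets two squares of the same color. We treat the colors in
four rounds. For each square $Q$ of the current color we repeat the following
step: take an unassigned panel meeting $Q$ that shares an edge with an assigned
panel meeting $Q$, and add it to the cluster of the latter. By the chain
property, this assigns all panels meeting $Q$.

A cluster can grow at $Q$ only if it met $Q$ at the start of the round. So one
round adds only points within distance $2H$ of the cluster. At the end, each
cluster lies within distance $9H$ of its center. We identify a cluster with the
interior $S$ of the union of its closed panels. These sets form a mesh
$\mathcal S$. Let $c_S$ be the center of $S$, put $\rho_S:=0$, and define $s$
by \eqref{sq}. Then $|s|\le9H$, which gives (C1).

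{\em Step 2: one point per cluster.}
Let $s^\square(y)$ be $y$ minus the center of the lattice square containing
$y$, defined on the whole plane. Take the origin at the center of a square $Q$.
Integrating out one variable in \eqref{WV} gives, for $x\in Q$ and $i=1,2$,
\begin{equation}\label{tan}
  Ws^\square_i(x)=\frac1{2\pi}\lim_{J\to\infty}\sum_{j=-J}^{J-1}
  \frac1{j+\frac12-x_i/H}=\frac12\tan\frac{\pi x_i}H .
\end{equation}

First let $Q\subset\G$ with $\dist(Q,\partial\G)\ge nH$, and let $x\in Q^*$.
The field $s-s^\square$ is bounded by $10H$. It vanishes on the cores of all
squares that meet $B(x,(n-2)H)$. The part of any square outside its core has
area at most $4hH$ and distance at least $H/8$ from $x$. Summing over the
squares gives
\[
  |W(s-s^\square)(x)|\le C_0H\Bigl(\frac{hH}{H^3}+\frac1{nH}\Bigr)
  =\frac{2C_0}n
\]
with an absolute constant $C_0$. Fix $n>4C_0$. By \eqref{tan}, the continuous
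function $Ws_i$ is then positive on the side $x_i=H/4$ of $Q^*$ and negative on
the opposite side. By the Poincar\'e--Miranda theorem, $Ws$ has a zero in
$Q^*$. For the cluster $S$ of $Q$ we choose $x_S\in Q^*$ off the skeleton of
$\CT$, and so close to this zero that $|Ws(x_S)|\le h/d(x_S)$.

For the remaining squares $Q\subset\G$, let $x_S$ be any point of $Q^*$ off the
skeleton of $\CT$. For a cluster that started from a boundary panel, choose
$x_S$ so close to the midpoint of a boundary edge that $B(x_S,d(x_S))$ lies in
that panel.

In all three cases $B(x_S,r)\subset S$ with $r=\min\{h,d(x_S)\}$. So
\eqref{semi} holds, and (C3) follows. In the last two cases $d(x_S)\lesssim h$,
whence
\[
  |Ws(x_S)|\le\|s\|_\infty/r\lesssim h/d(x_S).
\]
Thus (C2) holds as well, and $A$ is an absolute constant. By
Theorem~\ref{thm_Strang}, the collocation solution $u_{\mathcal S}$ on the mesh
$\mathcal S$ satisfies
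\begin{equation}\label{cluster}
  \|u-u_{\mathcal S}\|_\infty\lesssim h^\alpha\|u\|_{(\alpha)} .
\end{equation}

{\em Step 3: one point per panel.}
In each cluster $S$ choose a spanning tree of its panels, with links through
edges, whose root is the panel containing $x_S$. The root receives the
collocation point $x_S$. For any other panel $T$, let $e(T)$ be the edge
leading to its parent. Place $x_T\in T$ on the normal through the midpoint of
$e(T)$, at a small distance $\vartheta$ from it.

By \eqref{IP1}, the equation for such a panel is
\[
  \sum_e[u_h]|_e\int_e\lambda_{x_T}=f(x_T).
\]
As $\vartheta\to0$, the integral over $e(T)$ tends to infinity in modulus,
while the other integrals stay bounded. The right-hand side stays bounded too,
uniformly for $\|u\|_{(\alpha)}\le1$. Indeed,
$|f|=|Wu|\lesssim\|u\|_{(\alpha)}/d$, and $x_T$ tends to a point of $\G$.

Divide the equation by the integral over $e(T)$. The matrix and the right-hand
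side of the scaled system converge to those of
\[
  [v]|_{e(T)}=0\quad(T\text{ not a root}),\qquad
  Wv(x_S)=f(x_S)\quad(S\in\mathcal S).
\]
This system is non-singular by Lemma~\ref{la_max}, and its solution is
$u_{\mathcal S}$. Hence, for a sufficiently small $\vartheta$ independent of
$u$, we have $\|u_h-u_{\mathcal S}\|_\infty\le h\,\|u\|_{(\alpha)}$. Together
with \eqref{cluster} this proves the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples and concluding remarks}\label{sec_ex}

We list three families of meshes to which the rule of Theorem~\ref{thm_dual}
applies.

\medskip\noindent{\bf Example 1} (Delaunay triangulations).
Let $c_T$ be the circumcenter and $\rho_T$ the squared circumradius of $T$. The
two sides of the equality in (A1) vanish at the endpoints of $e$ and differ by
an affine function, so they agree on $e$. If $\gamma$ and $\gamma'$ are the
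angles opposite to $e$, then
\[
  j_e=\tfrac12|e|\,(\cot\gamma+\cot\gamma').
\]
This is positive exactly when $\gamma+\gamma'<\pi$. Neighbors with a common
circumcircle are merged into one panel. The only size condition is that the
circumradius of $T$ is at most $\hh$ on $T$. No minimum angle is required.

\medskip\noindent{\bf Example 2} (Voronoi meshes).
The panels are the components of the Voronoi cells of a finite point set within
$\G$. Take $c_T$ to be the generating point and $\rho_T=0$. Then $j_e$ is the
distance between the two generators. For $\beta=1$ it suffices that every point
of $\G$ lies within distance $h$ of a generator.

\medskip\noindent{\bf Example 3} (tensor product meshes).
For the rectangles of a grid with arbitrary spacings, let $c_T$ be the center
and $\rho_T=h_T^2/4$. Then (A1) holds as in Example~1, for all aspect ratios.

\medskip\noindent{\bf Evaluation of the rule.}
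For an edge with endpoints $y_1$ and $y_2$,
\[
  V\delta_e(x)=\frac1{4\pi}
  \log\frac{|x-y_1|+|x-y_2|+|e|}{|x-y_1|+|x-y_2|-|e|},
  \qquad
  \nabla V1_\G=-\sum_{e\subset\partial\G}n_e\,V\delta_e .
\]
One evaluation of $\nabla\Phi$ is thus a sum of elementary functions over the
edges, like one row of the collocation matrix. The critical points need not be
exact. By \eqref{grad}, the theorem remains true if
$|\nabla\Phi(x_T)|\lesssim\hh(x_T)/d(x_T)$.

\medskip\noindent{\bf Compact perturbations.}
Let $\mathcal K:L^\infty(\G)\to C(\bar\G)$ be compact, and let $W+\mathcal K$
be injective on $\tilde H^{1/2}(\G)\cap L^\infty(\G)$. The Helmholtz screen
problem is of this form, with a kernel of $\mathcal K$ of size
$O(|x-y|^{-1})$. Let $R,R_h:C(\bar\G)\to L^\infty(\G)$ be the solution
operators of \eqref{model} and \eqref{coll}, with the points of any of the
three theorems. By Remark~\ref{rem_conv} and compactness,
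$\|(R-R_h)\mathcal K\|\to0$. The operator $I+R\mathcal K$ is invertible by the
Fredholm alternative, so $I+R_h\mathcal K$ is uniformly invertible for small
$h$. The exact and the collocation solutions of $(W+\mathcal K)u=f$ satisfy
\[
  (I+R_h\mathcal K)(u-u_h)=u-R_hWu .
\]
Hence, for small $h$ and $\|u\|_{(\alpha)}<\infty$, the error bounds carry over
with the same collocation points.

\medskip\noindent{\bf Scope.}
The results concern suitably chosen points and make no statement about
collocation at centroids. Theorem~\ref{thm_reg} is an existence result, and its
proof gives a very small $\theta$. Theorem~\ref{thm_dual} is the one intended
for computation; we have not tested it numerically. The maximum principle uses
the sign of the scalar kernel on a plane. Curved surfaces, lifting surfaces
with a wake, and the coupled shear modes of elastic cracks are not covered.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
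\end{document}
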